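\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\title{Preperiodic portraits for unicritical polynomials by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic zero, Doyle determined when a given point has a prescribed preperiod and eventual period under some map $z^d + c$. We give a short, self-contained proof of his theorem, including the full list of exceptions. The only tool is a lower bound for the number of distinct roots of a polynomial $g^d + r$, obtained by differentiating once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We fix an algebraically closed field $K$ of characteristic zero. For an integer $d \ge 2$ and a parameter $c \in K$, put
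\[
f_{d,c}(z) := z^d + c,
\]
and write $f_{d,c}^n$ for the $n$th iterate of this map, with $f_{d,c}^0(z) = z$. A point $x \in K$ is \textbf{periodic} if $f_{d,c}^n(x) = x$ for some $n \ge 1$, and its \textbf{period} is the least such $n$. We say that $x$ has \textbf{portrait} $(M,N)$ for $f_{d,c}$ if $f_{d,c}^M(x)$ is the first periodic term of the sequence $x, f_{d,c}(x), f_{d,c}^2(x), \ldots$ and its period is $N$.

Baker \cite{baker} showed that a polynomial of degree at least $2$ has points of every period, except that the conjugates of $z^2 - 3/4$ have no point of period $2$. Here the point is fixed instead, and the map is allowed to vary.

\begin{ques}\label{ques:main}
Which portraits does a given $x \in K$ take on for $f_{d,c}$ as $c$ runs through $K$?
\end{ques}

Following \cite{doyle1}, we say that $x$ \textbf{realizes portrait $(M,N)$ in degree $d$} if it has that portrait for at least one $c$. Some portraits are missed. For instance, $0$ is the only preimage of $f_{d,c}(0)$, so it never has a portrait $(1,N)$. Also, the only $c$ with $f_{2,c}^2(-1/2) = -1/2$ is $c = -3/4$, and that map fixes $-1/2$. Doyle found all of the exceptions, answering a question that Ghioca, Nguyen, and Tucker had raised for $d = 2$.

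\begin{thm}[{Doyle \cite[Thm. 1.3]{doyle1}}]\label{thm:main}
Let $x \in K$, and let $M \ge 0$, $N \ge 1$, and $d \ge 2$ be integers. The point $x$ realizes portrait $(M,N)$ in degree $d$ if and only if
\[
(x,M) \ne (0,1) \quad\text{and}\quad (x,M,N,d) \notin \left\{ \left(-\tfrac12,0,2,2\right), \left(\tfrac12,1,2,2\right), (\pm 1,2,2,2) \right\}.
\]
\end{thm}

The proof in \cite{doyle1} rests on the smoothness of the periodic dynatomic curves and of the components of the preperiodic ones \cite{douady/hubbard, gao/ou, gao}. It combines this with a $p$-adic study of multiple roots and a theorem of Morton and Silverman on periods modulo primes.

A second approach is due to Ghioca, Nguyen, and Tucker \cite{gnt}. They use the $abc$-theorem of Mason and Stothers \cite{mason, stothers} to produce many parameters at which an orbit closes up, and then discard those giving too small a portrait. For each $d$, this settles all but finitely many portraits. Doyle \cite{doyle2} made the method explicit for $z^d + t$ over $K(t)$, and so reproved much of Theorem~\ref{thm:main}. However, he relies on \cite{doyle1} when $M = 0$, and also when $d = 2$, $M = 1$, and $N \le 3$. In degree $2$ he needs an auxiliary extension of $K(t)$ and the Riemann--Hurwitz formula for $N \ge 4$, and separate arguments with dynatomic polynomials for each of $N = 1,2,3$.

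Our proof keeps the strategy of counting and discarding from \cite{gnt, doyle2}. The simplification comes from applying the count directly to the identity
\begin{equation}\label{eq:identity}
f_{d,C}^N(y) - y = \bigl(f_{d,C}^{N-1}(y)\bigr)^d + (C - y), \qquad y \in K[C],
\end{equation}
whose right side is a $d$th power plus a term of small degree. For $d = 2$, the argument of \cite[\S 5.1]{doyle2} amounts to factoring this expression over an extension of $K(C)$. We leave it unfactored, and we use a form of the $abc$-theorem that allows the two summands to have common roots. The resulting bound handles every pair $(N,d) \ne (2,2)$, for periodic and strictly preperiodic portraits alike. It also handles $(N,d) = (2,2)$ when $M \ge 3$. What is left is a linear or quadratic equation in $c$, from which the sporadic exceptions can be read off. No result from the papers above is assumed.

In \S\ref{sec:prelim} we prove the root count and restate Question~\ref{ques:main} in terms of periodic points. Theorem~\ref{thm:main} is proved in \S\ref{sec:main}, and \S\ref{sec:further} comments on positive characteristic.

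\section{Distinct roots and periodic preimages}\label{sec:prelim}

\subsection{Distinct roots}

The first lemma is a variant of the Mason--Stothers theorem, and its proof is the usual Wronskian argument (see, e.g., \cite{snyder}). Primes denote derivatives with respect to the indeterminate $C$.

\begin{lem}\label{lem:roots}
Let $d \ge 2$, and let $g,r \in K[C]$ be nonzero with $\deg r < d \deg g$. Then $P := g^d + r$ has at least
\[
(d-1)\deg g - \deg r + 1
\]
distinct roots at which $g$ does not vanish.
\end{lem}

\begin{proof}
Let $s$ be the number of such roots, and consider
\[
W := d g' P - g P' = d g' r - g r'.
\]
By the second expression, $W$ is nonzero of degree $\deg g + \deg r - 1$: its leading coefficient is $d \deg g - \deg r$ times the product of those of $g$ and $r$. By the first expression, $W$ vanishes to order at least $e - 1$ at a root of $P$ of multiplicity $e$, and to order at least $e$ if $g$ also vanishes there. Summing over the roots of $P$ gives
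\[
d \deg g - s = \deg P - s \le \deg W = \deg g + \deg r - 1. \qedhere
\]
\end{proof}

\subsection{Periodic preimages}

The next observation also appears in \cite[\S 2.2]{doyle1} and \cite[\S 3]{doyle2}.

\begin{lem}\label{lem:preimage}
Let $x,c \in K$ and $M,N \ge 1$, and set $u := f_{d,c}^{M-1}(x)$. Then $x$ has portrait $(M,N)$ for $f_{d,c}$ if and only if $u \ne 0$ and $\zeta u$ has period $N$ for some $d$th root of unity $\zeta \ne 1$.
\end{lem}

\begin{proof}
The point $x$ has portrait $(M,N)$ exactly when $f_{d,c}(u)$ has period $N$ and $u$ is not periodic. Since $f_{d,c}$ permutes its periodic points and preserves their periods, this holds exactly when some $v \ne u$ with $f_{d,c}(v) = f_{d,c}(u)$ has period $N$. Finally, the conditions $v \ne u$ and $v^d = u^d$ say that $u \ne 0$ and $v = \zeta u$ with $\zeta^d = 1$, $\zeta \ne 1$.
\end{proof}

\section{Realizing portraits}\label{sec:main}

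Given $x$, $M$, and $d$, fix a $d$th root of unity $\zeta \ne 1$ and define $y \in K[C]$ by
\begin{equation}\label{eq:y}
y := \begin{cases} x, & \text{if } M = 0;\\ \zeta f_{d,C}^{M-1}(x), & \text{if } M \ge 1. \end{cases}
\end{equation}
This polynomial is constant for $M \le 1$. For $M \ge 2$ it has degree $d^{M-2}$ and leading coefficient $\zeta$. In particular, $y \ne C$. By Lemma~\ref{lem:preimage}, the point $x$ has portrait $(M,N)$ for $f_{d,c}$ whenever
\begin{equation}\label{eq:goal}
\tag{$*$}
\text{$y(c)$ has period $N$ for $f_{d,c}$, and either $M = 0$ or $y(c) \ne 0$.}
\end{equation}
When $d = 2$, the only choice of $\zeta$ is $-1$, so \eqref{eq:goal} is necessary as well.

\subsection{The case $(N,d) \ne (2,2)$}

Here the particular form of $y$ plays no role.

\begin{prop}\label{prop:general}
Let $N \ge 1$ and $d \ge 2$ with $(N,d) \ne (2,2)$, and let $y \in K[C]$ be any polynomial other than $C$. Then $y(c)$ has period $N$ for $f_{d,c}$ for some $c \in K$. Unless $y$ is the zero polynomial, $c$ can be chosen with $y(c) \ne 0$.
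\end{prop}

\begin{proof}
Set
\[
P_n := f_{d,C}^n(y) - y, \qquad g := f_{d,C}^{N-1}(y), \qquad r := C - y \ne 0.
\]
The roots of $P_n$ are the parameters $c$ for which $y(c)$ has period dividing $n$, and $P_N = g^d + r$ by \eqref{eq:identity}. Let $m := \deg y$, with $m := 0$ for every constant $y$. Then $\deg r \le \max\{m,1\}$.

First let $N = 1$. If $y$ is constant, take $c = y - y^d$. Otherwise, Lemma~\ref{lem:roots} gives at least $(d-2)m + 1 \ge 1$ roots of $P_1$ at which $g = y$ does not vanish.

Now let $N \ge 2$, and put $h := \max\{m, 1/d\}$. By induction, $f_{d,C}^n(y)$ has degree $hd^n$ for all $n \ge 1$, and hence so does $P_n$. In particular, $\deg g = hd^{N-1} \ge \max\{m,1\} \ge \deg r$. Lemma~\ref{lem:roots} therefore shows that $P_N$ has at least
\[
h(d^N - d^{N-1}) - \deg r + 1
\]
distinct roots. From these we discard the roots of $P_n$ for every proper divisor $n$ of $N$. If $y$ is nonconstant, we also discard its at most $m$ roots. Any root that survives has the required properties.

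We have $m + \deg r - 1 < 2h$, since the left side is $0$ if $m = 0$ and at most $2m - 1$ if $m \ge 1$. The number of survivors is thus strictly greater than
\[
h\Biggl(d^N - d^{N-1} - 2 - \sum_{n \mid N,\ n < N} d^n\Biggr),
\]
and it suffices to see that the expression in parentheses is nonnegative. If $N = 2$, then $d \ge 3$, and it equals $d^2 - 2d - 2 > 0$. If $N \ge 3$, then every proper divisor of $N$ is at most $N - 2$, and
\[
2 + d + d^2 + \cdots + d^{N-2} \le d^{N-1} \le d^N - d^{N-1}. \qedhere
\]
\end{proof}

\subsection{The case $(N,d) = (2,2)$}

We now apply Lemma~\ref{lem:roots} after completing a square.

\begin{prop}\label{prop:22}
Let $x \in K$ and $M \ge 0$. Then $x$ realizes portrait $(M,2)$ in degree $2$ if and only if
\[
(x,M) \notin \left\{ \left(-\tfrac12,0\right), (0,1), \left(\tfrac12,1\right), (\pm 1,2) \right\}.
\]
\end{prop}

\begin{proof}
In the factorization
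\[
f_{2,c}^2(z) - z = (z^2 - z + c)(z^2 + z + c + 1),
\]
the first factor is $f_{2,c}(z) - z$, and the two factors differ by $2z + 1$. So $z$ has period $2$ exactly when $z^2 + z + c + 1 = 0$ and $z \ne -1/2$. Let $y$ be as in \eqref{eq:y}, and put
\[
Q := y^2 + y + C + 1 = \left(y + \tfrac12\right)^2 + \left(C + \tfrac34\right).
\]
By \eqref{eq:goal}, the portrait is realized if and only if $Q$ has a root $c$ with $y(c) \ne -1/2$ and, when $M \ge 1$, with $y(c) \ne 0$.

If $M \le 1$, then $y$ is constant and $Q$ has exactly one root. For $M = 0$ we have $y = x$, so the condition is $x \ne -1/2$. For $M = 1$ we have $y = -x$, so the condition is $x \notin \{0, 1/2\}$.

If $M = 2$, then $y = -x^2 - C$ and $Q = y^2 - (x^2 - 1)$. As $c \mapsto y(c)$ is a bijection of $K$, we need a square root of $x^2 - 1$ outside $\{0,-1/2\}$. There is none if $x = \pm 1$. Otherwise there are two distinct nonzero square roots, and at least one differs from $-1/2$.

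If $M \ge 3$, then Lemma~\ref{lem:roots}, with $g = y + 1/2$ and $r = C + 3/4$, gives at least $\deg y = 2^{M-2} \ge 2$ roots of $Q$ with $y(c) \ne -1/2$. At most one of them has $y(c) = 0$, because $Q(c) = y(c) = 0$ forces $c = -1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $(N,d) = (2,2)$, the theorem is Proposition~\ref{prop:22}, so suppose $(N,d) \ne (2,2)$. If $(x,M) = (0,1)$, then the portrait is not realized, by Lemma~\ref{lem:preimage}. In all other cases, the polynomial $y \ne C$ of \eqref{eq:y} is nonzero whenever $M \ge 1$. Proposition~\ref{prop:general} then supplies a parameter $c$ satisfying \eqref{eq:goal}, and $x$ has portrait $(M,N)$ for $f_{d,c}$.
\end{proof}

\section{Further questions}\label{sec:further}

Doyle \cite[\S 4]{doyle1} asks what becomes of Question~\ref{ques:main} over an algebraically closed field of characteristic $p > 0$. For $(N,d) \ne (2,2)$, our proof uses characteristic zero only twice: to choose $\zeta \ne 1$, and to know that the integer $d \deg g - \deg r$ in Lemma~\ref{lem:roots} is nonzero in $K$. For the polynomial $y$ of \eqref{eq:y}, this integer is $d^{M-2}(d^N - 1)$ if $M \ge 2$, and $d^{N-1} - 1$ if $M \le 1 < N$. The lemma is not needed if $M \le 1 = N$. Hence, for $(N,d) \ne (2,2)$, Theorem~\ref{thm:main} holds for all $x$ and $M$ in every characteristic $p > d^N$. It would be interesting to have the complete list of exceptions in the remaining cases.

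\end{document}
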